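# The mean delay suffices: the exact security threshold of Nakamoto consensus under random delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let honest miners find blocks at rate $\lambda$ and an adversary at rate $a$. If all message delays are at most $\Delta$, the longest-chain protocol is known to have security threshold $1/(\Delta+1/\lambda)$. We determine the threshold when delays are random, unbounded, heterogeneous and correlated, and messages may be lost. On every connected stationary ergodic network, the protocol is secure against all attacks if and only if $a$ is less than the growth rate $\gamma$ of the undisturbed honest chain. In the standard models the failure probability decays exponentially throughout this region. We then prove that every time-homogeneous network satisfies $\gamma\ge 1/(\bar\Delta+1/\lambda)$, where $\bar\Delta$ is the hash-power-weighted *mean* delay. So the classical security condition remains valid with the worst-case delay replaced by the average delay. We also compute the threshold of the two-sided Frolkova–Mandjes model in closed form.

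## 1. Introduction

Frolkova and Mandjes [1] model block propagation by an infinite-server queue with batch departures. Their motivation is that Bitcoin is "trustworthy to the degree it is synchronized". Their model has one miner, one listener and no adversary. We address the question behind it: how much adversarial power can a randomly delayed network of miners tolerate?

**Previous results.**

- For delays bounded by $\Delta$, Gaži, Kiayias and Russell [2] and Dembo et al. [3] found the tight condition $a<1/(\Delta+1/\lambda)$. Blake et al. [4] recently repaired a step in [3]. These results say nothing when delays are unbounded.
- For i.i.d. point-to-point delays $D$, Sankagiri, Gandlur and Hajek [5] proved security under a sufficient condition. In continuous time it reads $\frac{\lambda}{\lambda+a}\,\mathbb E e^{-(\lambda+a)D}>\frac12$. For exponential delays of rate $\mu$ it is void once $\lambda\ge\mu$. They left open the extension of the tight results [2, 3] to random delays.
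- For i.i.d. message loss, Ameen, Sankagiri and Hajek [6] gave a sufficient condition with an almost exponential error bound.
- Dey, Gopalan and Subramanian [7] analysed the race between an adversary and a randomly delayed honest tree, in a model where honest blocks extend only honest blocks. Synchronization without an adversary is studied in [1, 8, 9].

**What is new.** Theorem 1 gives the exact threshold against all attacks for a general class of networks. The class includes the continuous-time forms of the models in [5, 6], so this settles the extension asked for in [5]. Theorem 2 shows that, among time-homogeneous networks with a given mean delay, constant delay is the worst. Theorem 3 evaluates the threshold for the exponential links of [1].

## 2. Model and results

### 2.1 Networks

A *network* consists of:

- a random environment $\omega$, stationary and ergodic under a measurable flow $(\theta_t)_{t\in\mathbb R}$;
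- a standard Borel probability space $(\mathcal X,p)$ of marks;
- a measurable function $\kappa(\omega,x,y,s)\in[0,1]$, for $x,y\in\mathcal X$ and $s>0$.

The network is *static* (time-homogeneous) if $\kappa$ does not depend on $\omega$. Delays in a static network may still be random.

Honest blocks $u=(t_u,x_u)$ form a Poisson process on $\mathbb R\times\mathcal X$ with intensity $\lambda\,dt\,p(dx)$, where $\lambda>0$, independent of $\omega$. Given $\omega$ and the blocks, each pair with $t_u<t_v$ independently receives an edge $u\to v$ with probability
$$\kappa(\theta_{t_u}\omega,x_u,x_v,t_v-t_u).$$
The edge means that the miner of $v$ is guaranteed to have received the chain of $u$, or one at least as long, before time $t_v$.

Adversarial mining times form an independent Poisson process of rate $a\ge0$. Let $A(s,t)$ count them in $(s,t]$. The whole system is stationary and ergodic, since it is a factor of the product of an ergodic flow and a mixing one.

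Write $u\prec v$ if there is a directed path from $u$ to $v$, and then call $u,v$ *comparable*. Let $\ell(u,v)$ be the largest number of edges in such a path, or $-\infty$ if there is none. Let $L(s,t)$ be the largest number of vertices in a path within the time interval $[s,t)$. Without an adversary, $L(0,t)$ is the length of the longest chain at time $t$.

The function $L$ is subadditive. By the subadditive ergodic theorem there is a constant *growth rate*
$$\gamma=\lim_{t\to\infty}\frac{L(0,t)}t=\lim_{t\to\infty}\frac{L(-t,0)}t\qquad\text{a.s. and in }L^1 .$$
The *mean delay* is
$$\bar\Delta=\int_0^\infty\!\!\iint \mathbb E\,[1-\kappa(\omega,x,y,s)]\,p(dx)\,p(dy)\,ds .$$

We use two conditions. Throughout, $C$ and $c$ are positive constants that may change from line to line.

**(C) Connectedness.** Almost surely, each honest block is comparable with all but finitely many others.

**(E) Exponential connectedness.** The restrictions of the graph to disjoint time intervals are independent, and
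$$\mathbb P\big(\text{some block in }[0,1)\text{ is incomparable with some block in }[n,n+1)\big)\le Ce^{-cn}\qquad(n\ge1).$$

By Borel–Cantelli, (E) implies (C). Also $\bar\Delta<\infty$ implies (C), because a block is non-adjacent to $2\lambda\bar\Delta$ others on average. A static network whose delay has an exponential tail satisfies (E) by a first-moment bound. The following networks satisfy (E) with no moment assumption, as we check in Section 5.

**(N1) Finitely many miners.** Miner $i$ has hash share $p_i>0$. The mark of a block records its miner $i$ and its delays $D_j\in[0,\infty]$ to each miner $j$, with $D_i=0$. The joint law of the delays is arbitrary and may depend on $i$. For example, they may be flooding times in a relay graph. We assume that the digraph of pairs $(i,j)$ with $\mathbb P(D_j<\infty\mid i)>0$ is strongly connected. This network is static, and $\bar\Delta=\sum_{i,j}p_ip_j\,\mathbb E[D_j\mid i]$.

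**(N2) Many small miners.** Each block has a new miner, and point-to-point delays are i.i.d. on $[0,\infty]$ with distribution function $F$. Thus $\kappa=F(s)$, and we assume $F(s)>0$ for some finite $s$. This network is static. It is the one-time leader model of [5]. A constant delay gives the model of [2, 3].

**(N3) Gossip.** Finitely many miners send their current chains along the arcs of a strongly connected digraph, at the rings of independent Poisson clocks. This includes the model of [9].

### 2.2 Attacks and security

An *execution* is any rooted tree of timestamped blocks that satisfies the following rules, where $h$ denotes height.

1. The root has timestamp $0$, and timestamps strictly increase along each branch.
2. Each honest block $u$ with $t_u>0$ occurs exactly once, with timestamp $t_u$. Every other non-root block has an adversarial mining time as its timestamp.
3. If $u\to v$ and $t_u>0$, then $h(v)>h(u)$.

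The adversary may therefore withhold blocks, deliver messages early and selectively, break ties, and know all future randomness. It may even use one mining time for many blocks, as in Ouroboros-type proof of stake. Proof of work is a special case.

An *observer* is a party that receives honest blocks. Let $v(r)$ be the most recently mined honest block guaranteed to have reached it by time $r$, and let $\alpha(r)=r-t_{v(r)}$ be its lag. At time $r$ the observer may hold any block with timestamp at most $r$ and height at least $h(v(r))$. There is no height constraint if $t_{v(r)}\le 0$.

We always assume $\alpha(r)/r\to0$ a.s. The observer is *fast* if $\mathbb P(\alpha(r)>s)\le Ce^{-cs}$ for all $r,s$. Miners in (N1) and (N3) are fast, since they know their own blocks. An observer whose delays are i.i.d. and finite with positive probability is also fast.

Fix finitely many observers. The *settlement time* $\tau(t)$, for $t\ge0$, is the infimum of those $T$ for which some honest block $b$ mined in $(t,t+T]$ has both of the following properties **in every execution**:

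- every honest block mined after $b$ descends from $b$;
- from time $t+T$ on, every observer's chain contains $b$.

This expresses both safety and liveness. The ledger up to time $t$ is agreed forever, and a fresh honest block is permanently included.

### 2.3 Results

**Theorem 1 (exact threshold).** Assume (C).

(a) If $a<\gamma$, then almost surely $\tau(t)<\infty$ for all $t\ge0$.

(b) If $a<\gamma$, (E) holds and the observers are fast, then $\tau(t)\le T$ outside an event of probability at most $Ce^{-cT}$. The constants do not depend on $t$ or $T$.

(c) If $a\ge\gamma$, then almost surely $\tau(t)=\infty$ for all $t$. The private-chain attack can revert all honest blocks mined so far, at arbitrarily late times.

**Theorem 2 (the mean delay suffices).** Let $0<\bar\Delta<\infty$.

(a) Every static network satisfies
$$\gamma\ \ge\ \frac1{\bar\Delta+1/\lambda}.$$
Equality holds for constant delay.

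(b) Every network satisfies
$$\gamma\ \ge\ \frac{1-e^{-2\lambda\bar\Delta}}{2\bar\Delta}.$$
Equality holds for a network that synchronizes once every $2\bar\Delta$ time units.

**Corollary.** On every static network, the protocol is secure against all attacks whenever $a<1/(\bar\Delta+1/\lambda)$. In (N1) and (N2), with fast observers, the error is exponentially small. No larger bound depending only on $\lambda$ and $\bar\Delta$ is valid.

Part (b) of Theorem 2 shows that arbitrary correlations over time, such as outages and partitions, cost at most a factor two in $\bar\Delta$.

**Theorem 3 (exponential links).** Let delays be independent and exponential with rate $\mu$, and put $\rho=\lambda/\mu$.

(a) For two miners with rates $\lambda_1,\lambda_2>0$ and $\lambda=\lambda_1+\lambda_2$, the threshold is
$$\gamma=\frac{\lambda-2\sqrt{\lambda_1\lambda_2}\,R}{1-R^2},\qquad R=\frac{J_{\rho+1}(z)}{J_\rho(z)},\qquad z=\frac{2\sqrt{\lambda_1\lambda_2}}{\mu},$$
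where $J$ is the Bessel function of the first kind.

(b) For many small miners,
$$\frac{\lambda}{1+\mathbb EQ_\infty}\le\gamma\le\frac e2\sqrt{\lambda\mu},\qquad\text{and}\qquad \frac{\gamma}{\sqrt{\lambda\mu}}\to\frac e2\quad\text{as }\rho\to\infty .$$
Here $Q_\infty$ is the stationary queue length of [1] under Poisson arrivals.

As a further example, suppose that in (N2) each message arrives instantly with probability $\delta$ and is otherwise lost. The graph is then the Barak–Erdős random acyclic graph. By Theorem 1 the threshold is exactly $\lambda$ times its longest-path constant, which is asymptotic to $e\delta$ as $\delta\to0$ [10].

## 3. Anchors

For honest blocks with $t_u<t_v$, write
$$u\Rightarrow v\quad\text{if}\quad \ell(u,v)>A(t_u,t_v),$$
and then call the pair *safe*. An *anchor* is an honest block that forms a safe pair with every other honest block. This is a graph version of the Nakamoto blocks of [3]. Being an anchor does not depend on the execution.

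**Lemma 4.** Let $b$ be an anchor with $t_b>0$. In every execution:

(i) every honest block mined after $b$ descends from $b$;

(ii) for $r\ge t_b$, every block with timestamp at most $r$ and height at least $h(b)+A(t_b,r)$ has $b$ in its chain.

*Proof.* We first show that if $u$ is the root, or an honest block with $0<t_u<t_b$, then
$$h(u)+A(t_u,t_b)<h(b).\tag{1}$$
For honest $u$ this follows from rule 3 and $u\Rightarrow b$. For the root, let $u'$ be the last honest block before time $0$. On a path from $u'$ to $b$, all other vertices have positive times. Hence $h(b)\ge\ell(u',b)>A(t_{u'},t_b)\ge A(0,t_b)$.

Next let $z$ have timestamp at most $r$, where $r\ge t_b$. Suppose that its chain contains no honest block with timestamp $\ge t_b$. Let $u$ be the last block of that chain that is honest or the root. The blocks after $u$ use distinct adversarial times, so (1) gives
$$h(z)\le h(u)+A(t_u,r)<h(b)+A(t_b,r).\tag{2}$$

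Suppose that $v$ is the first honest block after $b$ that does not descend from $b$. By minimality, (2) applies to the parent of $v$ with $r=t_v$. Therefore
$$h(v)\le h(b)+A(t_b,t_v)<h(b)+\ell(b,v),$$
contradicting rule 3. This proves (i).

By (i), a chain that avoids $b$ contains no honest block with timestamp $\ge t_b$. So (2) proves (ii). ∎

## 4. Proof of Theorem 1(a) and (c)

A general network has no regeneration times. Instead we produce anchors by deleting finitely many points. This uses the deletion tolerance of Poisson processes (compare [11]).

**Lemma 5.** Let $\mathcal E$ be an event. Suppose that, almost surely, the configuration can be moved into $\mathcal E$ by deleting finitely many honest blocks, with their edges, and finitely many adversarial times. Then $\mathbb P(\mathcal E)>0$.

*Proof.* There is a bounded interval $W$ such that, with positive probability, deletions within $W$ suffice. Delete each honest block and each adversarial time in $W$ independently with probability $1/2$. The result lies in $\mathcal E$ with positive probability. Its law is that of the same model with both intensities halved on $W$, which is absolutely continuous with respect to the original law. ∎

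Call an honest block a *cut* if it is comparable with all others. Such vertices are known as posts or skeleton points in the theory of random orders.

**Lemma 6.** Under (C), cuts have positive intensity, so $\gamma>0$. Almost surely, for every honest block $b$,
$$\liminf_{t_v\to\infty}\frac{\ell(b,v)}{t_v}\ge\gamma,\qquad \liminf_{t_v\to-\infty}\frac{\ell(v,b)}{|t_v|}\ge\gamma.\tag{3}$$

*Proof.* Take any honest block and delete the finitely many blocks incomparable with it. No path to or from it uses a deleted block, so it becomes a cut. By Lemma 5, the stationary process of cuts has positive intensity. By the ergodic theorem, the ratio of consecutive cut times tends to $1$ in both time directions.

Fix a cut $c_0$ later than both $b$ and time $0$. For large $t_v$, let $c_1$ be the last cut before $v$. Every path in $[t_{c_0},t_{c_1})$ extends to a path from $b$ to $v$. Hence
$$\ell(b,v)\ge L(t_{c_0},t_{c_1})\ge L(0,t_{c_1})-L(0,t_{c_0})=(\gamma+o(1))\,t_v .$$
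The other direction is symmetric. ∎

**Proposition 7.** If (C) holds and $a<\gamma$, anchors have positive intensity.

*Proof.* Take any honest block $b$. By (3) and the law of large numbers for $A$, only finitely many blocks form an unsafe pair with $b$. Choose a bounded interval $W$ containing these blocks and $b$. Delete all adversarial times in $W$ and all honest blocks incomparable with $b$.

Path lengths between $b$ and the remaining blocks are unchanged, and no adversarial count has increased. So pairs with $b$ that were safe remain safe. Every remaining block in $W$ other than $b$ is joined to $b$ by a path, with no adversarial time between them. Thus $b$ has become an anchor, and Lemma 5 applies. ∎

**Proof of Theorem 1(a).** By Proposition 7 and ergodicity, there is an anchor $b$ after any given time $t\ge0$. For each observer, $t_{v(r)}/r\to1$. So (3) gives
$$\ell(b,v(r))\ge A(t_b,r)\tag{4}$$
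for all large $r$. Whenever (4) holds, the observer's height is at least $h(b)+A(t_b,r)$. Lemma 4 now gives $\tau(t)<\infty$. ∎

**Proof of Theorem 1(c).** It suffices to show that $A(0,n)>L(0,n)$ for infinitely many integers $n$. The adversary then leaves the network alone, mines a private chain from the root, and publishes it at such a time. Everyone adopts this chain, which contains no honest block. For $a>\gamma$ the inequality follows from the law of large numbers.

Let $a=\gamma$. For cuts $c_0\prec c_1$ and $t>t_{c_1}$, a longest path in $[t_{c_0},t)$ passes through both cuts. Hence
$$L(t_{c_0},t)=\ell(c_0,c_1)+L(t_{c_1},t).$$
It follows that $Z_k=L(t_{c_0},k+1)-L(t_{c_0},k)$ is the same for all cuts $c_0$ before time $k$. The sequence $(Z_k)$ is stationary. The sum $S_n=\sum_{k=0}^{n-1}(Z_k-\gamma)$ differs from $L(0,n)-\gamma n$ by an amount bounded in $n$. In particular $S_n/n\to0$.

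Kesten [12] proved that partial sums of a stationary sequence satisfy $\liminf S_n/n>0$ a.s. on $\{S_n\to\infty\}$. So $S_n$ does not tend to infinity. Thus $L(0,n_j)-\gamma n_j$ is bounded above along a sequence $n_j\to\infty$ determined by the honest graph.

Condition on that graph. By the central limit theorem and Kolmogorov's zero–one law, $\limsup_j\,(A(0,n_j)-\gamma n_j)=\infty$ a.s. This gives the required inequality infinitely often. ∎

## 5. Exponential bounds

### 5.1 The examples satisfy (E)

Independence over disjoint intervals is immediate in all three cases.

In (N1), choose a walk $i_0,\dots,i_k$ that goes twice around a closed walk through all miners. Choose $s_0$ so that each step has positive probability of a delay below $s_0$. Consider a time slab of length $(2k+1)s_0$. With a fixed positive probability, for every $j$ its subinterval $[2js_0,(2j+1)s_0)$ contains a block of miner $i_j$ whose delay to $i_{j+1}$ (if $j<k$) is below $s_0$.

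These blocks form a path. Since miners know their own blocks, every block before the slab then precedes every block after it. Disjoint slabs are independent, which gives (E). The same argument works in (N3), using clocks that ring in order along the walk.

In (N2), choose $s_0$ with $F(s_0)=\delta>0$. Given $u$ in $[0,1)$ and $v$ in $[n,n+1)$, the number of blocks $u'$ with $u\to u'\to v$ is Poisson with mean at least $\lambda\delta^2(n-1-2s_0)$. A first-moment bound gives (E).

### 5.2 Two lemmas

Call $[j,j+1)$ *cell* $j$. In this section an *interval* $I$ is a finite set of consecutive cells, and $|I|$ is their number.

**Lemma 8.** Let $(B_I)$ be events that are independent for pairwise disjoint intervals, with $\mathbb P(B_I)\le C_0e^{-c_0|I|}$. Call $I$ *bad* if $B_I$ occurs, and let $U_R$ be the union of the bad intervals of length at least $R$. For each $\varepsilon>0$, all sufficiently large $R$, and every interval $J$,
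$$\mathbb P\big(|U_R\cap J|\ge\varepsilon|J|\big)\le e^{-c_0\varepsilon|J|/8}.$$

*Proof.* Put $n=|J|$. Cover $U_R\cap J$ by finitely many bad intervals of length at least $R$ that meet $J$, and pass to a minimal subfamily with the same union. Order it by left endpoints. The odd-numbered intervals are pairwise disjoint, and so are the even-numbered ones. On the event in question, one of these two families has total length at least $\varepsilon n/2$.

At most $nk$ intervals of length $k$ meet $J$. A union bound over disjoint families therefore bounds the probability by
$$e^{-c_0\varepsilon n/4}\prod_{\substack{|I|\ge R\\ I\cap J\ne\emptyset}}\big(1+C_0e^{-c_0|I|/2}\big)\le\exp\Big(-\frac{c_0\varepsilon n}4+n\sum_{k\ge R}C_0ke^{-c_0k/2}\Big).$$
For large $R$ the last sum is at most $c_0\varepsilon/8$. ∎

**Lemma 9.** Assume (E), and let $0<g<\gamma$. For $n\ge1$,
$$\mathbb P\big(\ell(u,v)<g(n+1)\text{ for some }u\text{ in cell }0\text{ and }v\text{ in cell }n\big)\le Ce^{-cn}.$$

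*Proof.* Let $B_I$ be the event that the first and last cells of $I$ contain two distinct incomparable blocks, one in each. These events satisfy the hypotheses of Lemma 8. Choose a small $\varepsilon>0$ and an integer $M$ with
$$(1-3\varepsilon)(1-\varepsilon)\,\gamma\,\frac M{M+2}>g .$$

Fix a large $R$. Starting from cell $1$, form $k=\lfloor (n-1)/((M+2)R)\rfloor$ consecutive periods of $(M+2)R$ cells. The *core* of a period consists of its middle $MR$ cells.

Call a period *rich* if its core contains a path with at least $(1-\varepsilon)\gamma MR$ vertices. For large $R$, periods are independently rich with probability at least $1-\varepsilon$. So at least $(1-2\varepsilon)k$ are rich, except with probability $Ce^{-cn}$.

Call a period *spoiled* if at least $R$ of its cells lie in $U_R$. Apply Lemma 8 with $\varepsilon/(M+2)$ in place of $\varepsilon$. Fewer than $\varepsilon k$ periods are spoiled, except with probability $Ce^{-cn}$.

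A block in the core of an unspoiled period is comparable with every block outside that period. Otherwise a bad interval would cover one of the period's two margins. We can therefore join the paths in all rich unspoiled periods into one path from any $u$ in cell $0$ to any $v$ in cell $n$. Its length is at least $(1-3\varepsilon)k(1-\varepsilon)\gamma MR$, which exceeds $g(n+1)$ for large $n$. ∎

### 5.3 Proof of Theorem 1(b)

Fix $a<a'<g<\gamma$.

*Step 1: finding an anchor.* Now let $B_I$ be the event that the first and last cells of $I$ contain an unsafe pair, one block in each. This event depends only on the graph and adversarial times within $I$. By Lemma 9 and a Poisson tail bound, $\mathbb P(B_I)\le Ce^{-c|I|}$.

Let $p_0$ be the probability that a given cell contains an anchor. Proposition 7 gives $p_0>0$. Choose $R$ from Lemma 8 with $\varepsilon=p_0/2$.

Call cell $j$ *promising* if it contains a block that forms a safe pair with every other block in cells $j-R,\dots,j+R$. This has probability at least $p_0$, whatever the value of $R$. These events are independent along each residue class modulo $2R+1$.

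By Hoeffding's inequality and Lemma 8, outside an event of probability $Ce^{-cn}$, an interval of $n$ cells has more than $p_0n/2$ promising cells and fewer than $p_0n/2$ cells in $U_R$. A promising cell outside $U_R$ contains an anchor. Hence
$$\mathbb P(\text{a given interval of }n\text{ cells has no anchor})\le Ce^{-cn}.\tag{5}$$

*Step 2: the observers.* Choose $\eta\in(0,1)$ with $(1-\eta)g\ge a'$. Outside an event of probability $Ce^{-cT}$, all of the following hold.

1. There is an anchor $b$ in $(t,t+T/2]$.
2. Each observer has $\alpha(r)\le\eta(r-t)/2$ for all $r\ge t+T$.
3. $\ell(u,v)\ge g(t_v-t_u)$ whenever $t_u\in[t,t+T/2]$ and $t_v-t_u\ge(1-\eta)T/2$.
4. $A(s,r)\le a'(r-s)$ whenever $s\in[t,t+T/2]$ and $r\ge t+T$.

Item 1 follows from (5). The others follow by union bounds over cells. Item 2 uses fastness and $\alpha(r+s)\le\alpha(r)+s$, item 3 uses Lemma 9, and item 4 uses Poisson tails.

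For $r\ge t+T$ we have $r-t_b\ge(r-t)/2\ge T/2$. Item 2 then gives $t_{v(r)}-t_b\ge(1-\eta)(r-t_b)$. Items 3 and 4 imply (4), so Lemma 4 gives $\tau(t)\le T$. ∎

## 6. Proof of Theorem 2

Say that two honest blocks *conflict* if there is no edge between them. A conflict-free set, listed in time order, is a directed path. We therefore look for large conflict-free sets.

The conflict graph has mean degree $2\lambda\bar\Delta$. Part (b) follows from the Caro–Wei random-order proof of Turán's theorem (see [13]). Part (a) must gain a factor two over this. We do so by shifting the clock of each mark, so that a greedy selection pays only for the forward half of its conflicts.

### 6.1 Part (b)

Give the blocks independent uniform priorities in $[0,1]$. Keep a block if its priority is lower than that of every block it conflicts with. The kept set is conflict-free.

Given the environment and a typical block, the number of its conflicts is Poisson with some mean $M$. By stationarity, $\mathbb EM=2\lambda\bar\Delta$. Jensen's inequality gives
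$$\gamma\ge\lambda\,\mathbb E\int_0^1e^{-zM}dz\ge\lambda\int_0^1e^{-2z\lambda\bar\Delta}dz=\frac{1-e^{-2\lambda\bar\Delta}}{2\bar\Delta}.$$

For equality, divide time into rounds of length $2\Delta$ with a uniformly random phase. Join two blocks exactly when they lie in different rounds. The mean delay is $\Delta$, and a longest path takes one block from each nonempty round. ∎

### 6.2 Part (a)

Define the conflict probability by $q(x,y,s)=1-\kappa(x,y,s)$ for $s>0$ and $q(x,y,s)=q(y,x,-s)$ for $s<0$. Put
$$M(x)=\lambda\int_{\mathcal X}\int_{\mathbb R}q(x,y,s)\,ds\,p(dy).$$
Then $\int M\,dp=2\lambda\bar\Delta$. After discarding a null set of marks, $M$ is finite everywhere. Fix $K>0$.

**Step 1: choosing the clock shifts.** We construct a measurable $\varphi:\mathcal X\to[0,\infty)$ such that
$$\varphi(x)=K\,m(x),\qquad\text{where}\quad m(x)=\lambda\int_{\mathcal X}\int_{\varphi(x)-\varphi(y)}^\infty q(x,y,s)\,ds\,p(dy).\tag{6}$$

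For a measurable function $\psi$, let
$$G_\psi(x,z)=\lambda\int_{\mathcal X}\int_{z-\psi(y)}^\infty q(x,y,s)\,ds\,p(dy).$$
This lies in $[0,M(x)]$. It is continuous and nonincreasing in $z$, and nondecreasing in $\psi$. So the equation $z=KG_\psi(x,z)$ has a unique solution $(\mathcal T\psi)(x)\in[0,KM(x)]$.

We have $(\mathcal T\psi)(x)\le z$ exactly when $KG_\psi(x,z)\le z$. Thus $\mathcal T\psi$ is measurable and $\mathcal T$ is order-preserving. The iterates $\mathcal T^n0$ increase to a limit $\varphi\le KM$. By dominated convergence, $\varphi$ satisfies (6).

The map $(x,y,s)\mapsto(y,x,-s)$ preserves $q$ and reverses the sign of $s+\varphi(y)-\varphi(x)$. So the region of integration in (6) carries exactly half the mass of $q$:
$$\int m\,dp=\lambda\bar\Delta.\tag{7}$$

**Step 2: weights.** Give mark $x$ the weight $f(x)=1/(1+m(x))$. If $s>\varphi(x)-\varphi(y)$, then (6) gives $m(x)-m(y)<s/K$. The function $z\mapsto1/(1+z)$ is decreasing and $1$-Lipschitz on $[0,\infty)$, so
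$$f(y)\le f(x)+\min(1,s^+/K).$$
Integrating, and using $f(x)(1+m(x))=1$, we obtain
$$f(x)+\lambda\int_{\mathcal X}\int_{\varphi(x)-\varphi(y)}^\infty q(x,y,s)f(y)\,ds\,p(dy)\le1+e_K(x),\tag{8}$$
where
$$e_K(x)=\lambda\int_{\mathcal X}\int_{\mathbb R}q(x,y,s)\min(1,s^+/K)\,ds\,p(dy).$$
By dominated convergence, $\int e_K\,dp\to0$ as $K\to\infty$.

**Step 3: greedy selection.** Examine the blocks in $[0,T)$ in increasing order of the key $\sigma(u)=t_u+\varphi(x_u)$. The keys are almost surely distinct. Accept a block if it conflicts with no block accepted before it. The accepted set $\mathcal A$ is conflict-free, so $|\mathcal A|\le L(0,T)$.

Every rejected block conflicts with an accepted block of smaller key. Therefore
$$\sum_{t_v\in[0,T)}f(x_v)\ \le\ \sum_{u\in\mathcal A}\Big(f(x_u)+\sum_{\substack{v\text{ conflicts with }u\\ \sigma(v)>\sigma(u)}}f(x_v)\Big).\tag{9}$$
We let the inner sum range over all honest blocks, which only increases it.

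Whether $u$ is accepted depends only on the blocks of key at most $\sigma(u)$ and the edges among them. Given $u$, these are independent of the blocks of larger key and their edges to $u$. By the Mecke formula, when taking expectations in (9) we may therefore replace the bracket by its mean given $u$. That mean is the left side of (8). Hence
$$\lambda T\int f\,dp\ \le\ \mathbb E\sum_{u\in\mathcal A}\big(1+e_K(x_u)\big)\ \le\ \mathbb EL(0,T)+\lambda T\int e_K\,dp .$$

By Jensen's inequality and (7), $\int f\,dp\ge1/(1+\lambda\bar\Delta)$ for every $K$. Letting $K\to\infty$ gives
$$\mathbb EL(0,T)\ge\frac{\lambda T}{1+\lambda\bar\Delta}\qquad\text{for every }T>0,$$
which proves the inequality.

For constant delay $\Delta$, a longest path is obtained by always taking the earliest available block. Its time steps are i.i.d. with mean $\Delta+1/\lambda$, so equality holds. ∎

## 7. Proof of Theorem 3

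By Theorem 1 it suffices to study $\gamma$, so there is no adversary in this section.

### 7.1 Two miners

Let $X$ be the height of miner 1 minus that of miner 2. If $X=n>0$, the top $n$ blocks of miner 1 are all in transit, and no other delivery changes a height. So $X$ jumps to $n+1$ at rate $\lambda_1$ and to $n-1$ at rate $\lambda_2$. In addition it jumps to each of $0,\dots,n-1$ at rate $\mu$. Negative states are symmetric, and from $0$ it jumps to $1$ and $-1$ at rates $\lambda_1$ and $\lambda_2$.

This is the queue of [1] with both parties mining. The drift of $|X|$ at $|X|=n$ is at most $\lambda-\mu n(n+1)/2$, so the chain is positive recurrent.

In stationarity, put $T_k=\mathbb P(X\ge k)$ and $T'_k=\mathbb P(X\le-k)$. The maximum height increases exactly when a miner who is not behind finds a block. Thus
$$\gamma=\lambda_1T_0+\lambda_2T'_0.\tag{10}$$
For $k\ge1$, balancing the flow into and out of $\{X\ge k\}$ gives
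$$\lambda_1(T_{k-1}-T_k)=\lambda_2(T_k-T_{k+1})+k\mu T_k.$$
Hence $y_k=(\lambda_2/\lambda_1)^{k/2}T_k$ satisfies the Bessel recurrence
$$y_{k-1}+y_{k+1}=\frac{2(\rho+k)}z\,y_k .$$

Its solutions are spanned by $J_{\rho+k}(z)$ and $Y_{\rho+k}(z)$. The second grows superexponentially in $k$, whereas $y_k$ grows at most exponentially. So $y_1/y_0=R$. By this and symmetry,
$$T_1=\sqrt{\lambda_1/\lambda_2}\;R\,T_0,\qquad T'_1=\sqrt{\lambda_2/\lambda_1}\;R\,T'_0 .$$
In particular $R^2<1$. Since $T_0+T'_1=T'_0+T_1=1$,
$$T_0=\frac{1-\sqrt{\lambda_2/\lambda_1}\,R}{1-R^2},\qquad T'_0=\frac{1-\sqrt{\lambda_1/\lambda_2}\,R}{1-R^2}.$$
Substituting in (10) proves (a). ∎

### 7.2 Many small miners

*Upper bound.* Since $F(s)\le\mu s$, the expected number of paths with $k$ vertices in $[0,t)$ is at most
$$\frac{\lambda^k\mu^{k-1}t^{2k-1}}{(2k-1)!}.$$
For $k=\lceil gt\rceil$ with $g>\frac e2\sqrt{\lambda\mu}$, this tends to zero by Stirling's formula.

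*Lower bound.* Place a block $o$ at time $0$. Let $H_n$ be the first time at which a block $v$ with $\ell(o,v)\ge n$ is mined. This is a stopping time. Restarting from $v$ gives i.i.d. path segments, so
$$\gamma\ge n/\mathbb EH_n.\tag{11}$$
We have $\mathbb P(H_1>t)=\exp(-\lambda\int_0^tF(s)\,ds)$. Substituting $x=1-e^{-\mu t}$ gives
$$\mathbb EH_1=\frac1\mu\int_0^1(1-x)^{\rho-1}e^{\rho x}dx=\frac1\lambda\sum_{k\ge0}\prod_{i=1}^k\frac\rho{\rho+i}.$$
By [1, Lemma 2], the product equals $\mathbb P(Q_\infty\ge k)$ under Poisson arrivals. So (11) with $n=1$ is the stated lower bound.

*Asymptotics.* Rescale time so that $\lambda\mu=1$. Then $\rho\to\infty$ means $\lambda\to\infty$.

Suppose the blocks currently reachable from $o$, including $o$, have ages $s_1,\dots,s_k$ with sum $S$. A new reachable block appears at rate $\lambda(1-e^{-S/\lambda})$, which tends to $S$. One whose only reachable in-neighbour is the $i$th block appears at rate
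$$\lambda(1-e^{-s_i/\lambda})\,e^{-(S-s_i)/\lambda}\ \longrightarrow\ s_i .$$

The limiting rates define a nonexplosive branching process in which an individual of age $s$ gives birth at rate $s$. On a bounded time interval, the density of each finite tree with given birth times converges to its density in this process. By Scheffé's lemma, the reachable graph converges in total variation. So $H_n$ converges in law to the first birth time $H_n^*$ in generation $n$.

Kingman's first-birth theorem [14] concerns a branching process whose reproduction intensity has Laplace transform $\phi$, with $1<\phi(\theta)<\infty$ for some $\theta>0$. It states that, almost surely on survival,
$$H_n^*/n\to\inf\Big\{x:\inf_{\theta>0}e^{\theta x}\phi(\theta)>1\Big\}.$$
Here survival is certain and $\phi(\theta)=\theta^{-2}$. For $x>0$ the inner infimum is $(ex/2)^2$, so the limit is $2/e$.

Finally, $H_n$ is bounded by a sum of $n$ independent copies of $H_1$, and $\mathbb P(H_1>t)\le e^{1-t}$ for $\lambda\ge1$. So the variables $H_n/n$ are bounded in $L^2$, uniformly in $n$ and $\lambda\ge1$. The means therefore converge in both limits. Letting first $\lambda\to\infty$ and then $n\to\infty$ in (11) gives $\liminf\gamma\ge e/2$. ∎

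## 8. Scope

The exponent in Theorem 1(b) is not explicit, because the deletion argument gives no numerical lower bound on the density of anchors. The total mining rates are constant, and the delivery guarantee does not depend on the adversary's traffic. The last assumption matters: when the adversary can exhaust the nodes' processing capacity, attacks stronger than the private attack exist [15].
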